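# Mirror Descent with the Entropy in Wasserstein Space: Acceleration without Preconditioning or Strong Convexity

Claude

*Autonomous unpublished manuscript*

## Abstract

Proximal gradient schemes on the Wasserstein space minimize the Kullback–Leibler (KL) divergence at a rate that depends on the choice of coordinates, and their accelerated linear rate requires a strongly convex potential. Bonet et al. observed on Gaussians that mirror descent, with the negative entropy as Bregman potential, behaves like an ideally preconditioned method. We prove that this scheme converges linearly for every smooth log-concave target, and we accelerate it. Let $\kappa$ be the smoothness constant of the potential in the unknown coordinates that make the target isotropic. The accelerated scheme reaches KL error $\varepsilon$ in $O(N+\sqrt\kappa\log(N/\varepsilon))$ exact iterations, where $N$ is the dimension times a logarithm of the Euclidean conditioning. It uses neither a preconditioner nor strong convexity. The proof identifies the mirror step with a moment measure problem and shows that the entropy is locally strongly convex between log-concave measures, with a dimension-free modulus. The results also cover interaction energies and Gaussian and mean-field variational inference.

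## 1 Introduction

Sampling from $\pi\propto e^{-V}$ can be cast as the minimization of $\mathrm{KL}(\cdot\|\pi)$ over the Wasserstein space [30]. This objective is the sum of a potential energy and of the negative entropy. The latter is not smooth, and the forward Euler scheme can break down [31]. The usual remedy is a proximal step on the entropy [26]. If $V$ is $L$-smooth and $\ell$-strongly convex, the resulting scheme needs $O((L/\ell)\log(1/\varepsilon))$ iterations. Recent accelerated versions need $O(\sqrt{L/\ell}\log(1/\varepsilon))$ iterations, and $O(\varepsilon^{-1/2})$ if $V$ is only convex [24, 29]. These bounds deteriorate under a linear change of variables, even for a Gaussian target.

Mirror descent is the standard way to change the geometry of a first-order method [20]. Bonet, Uscidda, David, Aubin-Frankowski and Korba [6] lifted it to the Wasserstein space and proved its convergence under relative smoothness and convexity along certain curves. In one experiment they took the negative entropy as Bregman potential. On ill-conditioned Gaussians, this scheme nearly matched the proximal scheme preconditioned by the target covariance, although it had no access to that matrix. They noted that their convergence theory does not cover this experiment.

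Beyond Gaussians there are three difficulties. The entropy is not convex along general couplings, so the mirror step is not a convex problem over maps. The relative smoothness of the KL divergence with respect to the entropy has to be proved. Finally, momentum can make the iterates much wider than the target, and then the relative smoothness constant deteriorates.

**Contributions.** Let $V$ be convex with Lipschitz gradient, let $\Sigma_\pi$ be the covariance of $\pi$, and set
$$\kappa=\operatorname*{ess\,sup}_x\big\|\Sigma_\pi^{1/2}\,\nabla^2V(x)\,\Sigma_\pi^{1/2}\big\|_{\rm op}.\tag{1}$$
This number is affine invariant, equals $1$ for Gaussians, and is finite without strong convexity. It is at most the condition number of $V$ after the best linear preconditioning. Suppose that $V$ is $L$-smooth and $\Sigma_\pi\preceq R^2I$. Our main result is a scheme that reaches KL error $\varepsilon$ from a Gaussian start in
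$$O\big(N+\sqrt\kappa\,\log(N/\varepsilon)\big)\ \text{ iterations},\qquad N=d\log(eLR^2).\tag{2}$$
To our knowledge, no earlier mirror or proximal gradient scheme on the full Wasserstein space has an accelerated linear rate for this problem that is affine invariant, or that holds without strong convexity. As in [6, 26, 29], we count exact iterations on measures.

Section 2 collects background. In Section 3, we prove the strong convexity of the entropy and deduce the convergence of the scheme of [6]. In Section 4, we introduce and analyze the accelerated scheme. Section 5 applies the results to sampling and variational inference. Related works and proofs are in the appendix.

**Notations.** We write $\mathcal P_2$ for the probability measures on $\mathbb R^d$ with finite second moment, $W_2$ for the Wasserstein distance and $\Sigma_\mu$ for the covariance of $\mu$. A measure is isotropic if it is centered with covariance $I$. If $\mu$ has a density, $T_\mu^\sigma$ is the optimal transport map from $\mu$ to $\sigma$. The negative entropy is $\mathcal H(\mu)=\int\mu\log\mu$. For random vectors, $\langle X,Z\rangle=\mathbb E[X\cdot Z]$ and $\|X\|^2=\langle X,X\rangle$. A functional applied to a random vector is applied to its law. The letter $C$ denotes universal constants.

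## 2 Background

**Objectives.** We minimize $\mathcal F=\mathcal G+\mathcal H$, where $\mathcal G:\mathcal P_2\to\mathbb R$ has a Wasserstein gradient $\nabla_{W_2}\mathcal G(\mu)\in L^2(\mu)$ at every $\mu$. For $X\sim\mu$, set
$$\nabla\mathcal G(X)=\nabla_{W_2}\mathcal G(\mu)(X),\qquad \mathrm d_{\mathcal G}(Z,X)=\mathcal G(Z)-\mathcal G(X)-\langle\nabla\mathcal G(X),Z-X\rangle .$$

Let $\mathcal L$ be the set of probability densities $\mu=e^{-u}$ such that $u:\mathbb R^d\to\mathbb R\cup\{+\infty\}$ is convex and essentially continuous, and $\nabla u\in L^2(\mu)$. Essential continuity means that $u$ is lower semicontinuous and that its discontinuity set has zero $(d-1)$-dimensional Hausdorff measure. Finite convex functions have this property.

**Assumption 1.** There are $\pi=e^{-u_*}\in\mathcal L$ and $\kappa\ge1$ such that:

1. $\nabla_{W_2}\mathcal G(\pi)=\nabla u_*$;
2. $0\le \mathrm d_{\mathcal G}(Z,X)\le\frac\kappa2\|\Sigma_\pi^{-1/2}(Z-X)\|^2$ for every square-integrable pair $(X,Z)$;
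3. for every square-integrable $X$, the function $a\mapsto\mathcal G(X+a)$ attains its minimum on $\mathbb R^d$.

The main example is $\mathcal G(\mu)=\int V\,\mathrm d\mu$, with $\kappa$ as in (1). We write $\Delta(\mu)=\mathcal F(\mu)-\mathcal F(\pi)$, which in this example is $\mathrm{KL}(\mu\|\pi)$.

We call $X$, or its law, *balanced* if $\mathbb E\nabla\mathcal G(X)=0$. Every measure has a balanced translate, and such a translate minimizes $\mathcal G$ among all translates. Item 2 says that $\mathcal G$ is convex and smooth on a Hilbert space of random vectors. Its gradient is therefore cocoercive:
$$\big\|\Sigma_\pi^{1/2}(\nabla\mathcal G(Z)-\nabla\mathcal G(X))\big\|^2\le\kappa\,\langle\nabla\mathcal G(Z)-\nabla\mathcal G(X),Z-X\rangle.\tag{3}$$

**Moment measures.** The moment measure of $\mu=e^{-u}\in\mathcal L$ is $m_\mu=(\nabla u)_\#\mu$. Let $X\sim\mu$ and $Y=\nabla u(X)$. The density $e^{-u}$ belongs to $W^{1,1}(\mathbb R^d)$ by [11, Lemmas 3 and 4], so $\mathbb E[f(X)Y]=\mathbb E\nabla f(X)$ for Lipschitz $f$. This and the Cauchy–Schwarz inequality give
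$$\mathbb EY=0,\qquad \mathbb E[XY^\top]=I,\qquad \operatorname{Cov}(Y)\succeq\Sigma_\mu^{-1}.\tag{4}$$

Conversely, Cordero-Erausquin and Klartag [11, Theorem 2] proved that every centered probability measure not supported in a hyperplane is the moment measure of an essentially continuous convex function, unique up to translation. Hence, for a centered square-integrable $Y$ with invertible covariance, there is a unique centered $\mathcal M(Y)\in\mathcal L$ whose moment measure is the law of $Y$.

**Bregman divergences of the entropy.** Let $\mu=e^{-u}\in\mathcal L$, and let $\sigma\in\mathcal P_2$ have finite entropy. For a coupling of $X\sim\mu$ and $Z\sim\sigma$, set
$$\mathrm d_{\mathcal H}(Z,X)=\mathcal H(\sigma)-\mathcal H(\mu)+\langle\nabla u(X),Z-X\rangle.$$
The analysis of [6] uses the infimum of a Bregman divergence over couplings, and needs it to be nonnegative. This fails for the entropy, since $\mathrm d_{\mathcal H}(-tX,X)=-d(1+t+\log t)$ for $t>0$. We use the supremum instead:
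$$D(\sigma,\mu)=\mathcal H(\sigma)-\mathcal H(\mu)+\mathcal T(\sigma,m_\mu)-d,\qquad \mathcal T(\sigma,m)=\max_{Z\sim\sigma,\,Y\sim m}\langle Z,Y\rangle.\tag{5}$$
Up to a constant, $D(\cdot,\mu)$ is the functional by which Santambrogio [27] characterized moment measures. Since $\nabla u$ is an optimal map, $\mathcal T(\mu,m_\mu)=d$ and $D(\mu,\mu)=0$.

We also single out one coupling. Choose affine coordinates in which $\mu$ is isotropic, translate $\sigma$ so that it is centered, and set
$$\delta(\sigma,\mu)=\mathrm d_{\mathcal H}\big(T_\mu^\sigma(X),X\big)\le D(\sigma,\mu),\qquad w(\sigma,\mu)=W_2(\sigma,\mu).$$
Such coordinates are unique up to an orthogonal map, so $\delta$ and $w$ are well defined. The three quantities $D,\delta,w$ are unchanged when either argument is translated.

**Affine invariance.** Under the change of variables $x\mapsto Ax+b$, gradients are multiplied by $A^{-\top}$ and $\mathcal H$ changes by a constant. Thus Assumption 1 and the quantities $\Delta,\mathrm d_{\mathcal G},\mathrm d_{\mathcal H},D,\delta,w$ are invariant. We may therefore choose new coordinates at each iteration.

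**Functional inequalities.** Let $C_P(\rho)$ be the Poincaré constant of $\rho$. We use the following results.

- **(F1)** Every log-concave density satisfies $C_P(\rho)\le C\|\Sigma_\rho\|_{\rm op}$. This is the Kannan–Lovász–Simonovits (KLS) conjecture, proved in [4, Theorem 1.1]; see also [3].
- **(F2)** If $\rho$ is log-concave and $f$ is Lipschitz with median $0$, then $\int|f|\,\mathrm d\rho\le C\sqrt{C_P(\rho)}\int|\nabla f|\,\mathrm d\rho$ [23].
- **(F3)** $W_2^2(\rho',\rho)\le4C_P(\rho)\,\chi^2(\rho'\|\rho)$ [19].
- **(F4)** A real log-concave random variable $\zeta$ satisfies $\mathbb E\zeta^2\le C(\mathbb E|\zeta|)^2$ (Borell's lemma).
- **(F5)** If $X\sim\mu$ has a density, then $s\mapsto\mathcal H\big((1-s)T_\mu^{\nu}(X)+sT_\mu^{\sigma}(X)\big)$ is convex on $[0,1]$ [1, Proposition 9.3.9].

## 3 Mirror descent

**Iterates of mirror descent.** With Bregman potential $\mathcal H$ and $\mu_k=e^{-u_k}$, the first-order condition of the scheme of [6] reads
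$$\nabla u_{k+1}\circ T_{k+1}=(1-\tau_k)\nabla u_k+\tau_k\nabla_{W_2}\mathcal G(\mu_k),\qquad \mu_{k+1}=(T_{k+1})_\#\mu_k.$$
Taking laws under $\mu_k$ shows that this condition prescribes the moment measure of $\mu_{k+1}$. By (4), it can hold only if $\mu_k$ is balanced. It determines $\mu_{k+1}$ up to a translation, and the next step is solvable only if this translation makes $\mu_{k+1}$ balanced. We therefore define the scheme, from a balanced $\mu_0\in\mathcal L$, by
$$\mu_{k+1}=\text{a balanced translate of }\ \mathcal M\big((1-\tau_k)\nabla u_k(X)+\tau_k\nabla\mathcal G(X)\big),\qquad X\sim\mu_k.\tag{6}$$

The divergence $D$ satisfies a three-point inequality in which the coupling between consecutive iterates is arbitrary.

**Proposition 1.** Let $\mu=e^{-u}\in\mathcal L$, $X\sim\mu$ and $\tau\in(0,1)$, and let $g$ be centered and square integrable. Suppose that $Y'=(1-\tau)\nabla u(X)+\tau g$ has law $m_{\mu'}$ for some $\mu'\in\mathcal L$. Let $\sigma\in\mathcal P_2$ have finite entropy, and let $U\sim\sigma$ satisfy $\langle U,Y'\rangle=\mathcal T(\sigma,m_{\mu'})$. Then, for every $X'\sim\mu'$ on the same probability space,
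$$\tau\big[\langle g,X'-U\rangle+\mathcal H(\mu')-\mathcal H(\sigma)\big]\le(1-\tau)\big[D(\sigma,\mu)-\mathrm d_{\mathcal H}(X',X)\big]-D(\sigma,\mu').$$

Such a $U$ always exists after enlarging the probability space. The proof is in Appendix B.1.

**Relative smoothness.** The next result supplies the strong convexity that $\mathcal G$ may lack.

**Theorem 2.** There is a universal constant $C_0\ge1$ with the following property. Let $\mu\in\mathcal L$, and let $\sigma\in\mathcal P_2$ have finite entropy. Then $\delta(\sigma,\mu)\ge0$. If moreover $\sigma$ is log-concave, then
$$w(\sigma,\mu)^2\le C_0\,\delta(\sigma,\mu)\big(1+\delta(\sigma,\mu)\big).\tag{7}$$
In particular, in that case,
$$w(\sigma,\mu)\le1\quad\Longrightarrow\quad w(\sigma,\mu)^2\le2C_0\,\delta(\sigma,\mu).\tag{8}$$

The proof is in Appendix B.2. Its first half follows Cordero-Erausquin [10] and controls a transport cost with linear growth. To reach the quadratic cost, we discard the particles that move far and apply the Poincaré inequality at both ends of the coupling.

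Dilations show that the factor $1+\delta$ is needed. The log-concavity of $\sigma$ is also needed. Indeed, take the isotropic Laplace law on $\mathbb R$ and shift its right tail of mass $p$ to the right by $p^{-1/2}$. Then $\delta=\sqrt{2p}$ and $w^2=1-p$.

Two consequences follow. First, item 1 of Assumption 1 gives $\Delta(\sigma)=\mathrm d_{\mathcal G}(Z,X)+\mathrm d_{\mathcal H}(Z,X)$ for every coupling of $Z\sim\sigma$ and $X\sim\pi$. Hence
$$\Delta(\sigma)\ge D(\sigma,\pi)\ge\delta(\sigma,\pi)\ge0,\tag{9}$$
and $\pi$ minimizes $\mathcal F$. Second, let $\mu\in\mathcal L$ be isotropic with $\Sigma_\mu\preceq\lambda\Sigma_\pi$, and let $\sigma$ be a centered log-concave density with $w(\sigma,\mu)\le1$. Then, for $X\sim\mu$,
$$\mathrm d_{\mathcal G}\big(T_\mu^\sigma(X),X\big)\le\tfrac{\kappa\lambda}2\,w(\sigma,\mu)^2\le C_0\kappa\lambda\;\mathrm d_{\mathcal H}\big(T_\mu^\sigma(X),X\big).\tag{10}$$
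This is a relative smoothness inequality of the kind assumed in [6]. It applies to (6) because every iterate is log-concave.

**Convergence guarantees.** Set $c_0=1/(16C_0^2)$ and $A_k=\prod_{j<k}(1-\tau_j)^{-1}$.

**Theorem 3.** Suppose that Assumption 1 holds and that $\mu_0\in\mathcal L$ is balanced. If
$$0<\tau_k\le\frac{c_0}{\kappa\,(1+\Delta(\mu_k))^2}\qquad\text{for all }k\ge0,$$
then the iterates (6) exist, $\Delta(\mu_k)$ is non-increasing, and for all $k\ge1$,
$$\Delta(\mu_k)\le\frac{D(\pi,\mu_0)}{A_k-1},\qquad D(\pi,\mu_k)\le\frac{D(\pi,\mu_0)}{A_k}.$$

The proof is in Appendix B.3. One may use the step $c_0/(\kappa(1+\Delta(\mu_0))^2)$ until $A_k>1+D(\pi,\mu_0)$. From then on $\Delta(\mu_k)\le1$, so the step $c_0/(4\kappa)$ is allowed. The error is thus at most $\varepsilon<1$ after
$$O\Big(\kappa\,(1+\Delta(\mu_0))^2\log\big(2+D(\pi,\mu_0)\big)+\kappa\log(1/\varepsilon)\Big)\tag{11}$$
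iterations. The order $1/\kappa$ of the step in Theorem 3 cannot be improved, even arbitrarily close to the target.

**Proposition 4.** Let $\kappa>12$, $d\ge2\kappa$ and $V(x)=\frac\kappa4(|x|-\sqrt d)_+^2$. Then $\mathcal G(\mu)=\int V\mathrm d\mu$ satisfies Assumption 1 with this $\kappa$. There are balanced $\mu_0\in\mathcal L$ with $\Delta(\mu_0)$ arbitrarily small such that $D(\pi,\mu_1)\ge2D(\pi,\mu_0)>0$ for every $\tau_0\in[12/\kappa,1)$.

The proof is in Appendix B.4.

## 4 Accelerated mirror descent

We now allow steps of order $\kappa^{-1/2}$. As in the Euclidean methods of [2, 28], we keep two sequences: an averaged iterate $\nu_k\in\mathcal P_2$ with finite entropy, which is the output, and a mirror iterate $\mu_k\in\mathcal L$. Progress is measured by
$$\Phi_k=\Delta(\nu_k)+D(\pi,\mu_k)\ge0 .$$
This quantity depends only on the two laws. We can thus couple them afresh at each iteration, so that averaging takes place along a curve covered by (F5).

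The remaining obstacle is the factor $\lambda$ in (10). The divergence $D(\pi,\mu_k)$ can grow only logarithmically with the width of $\mu_k$, so a bound on $\Phi_k$ gives poor control of $\lambda$. We test relative smoothness at each iteration instead. A failed test reveals directions in which $\mu_k$ is much wider than $\pi$. Contracting $\mu_k$ in those directions then lowers $\Phi_k$ by a universal constant.

**Iterates of accelerated mirror descent.** Set $\bar\tau=(128\,C_0\kappa)^{-1/2}$ and $\eta=1/(2C_0)$. At iteration $k$, use coordinates in which $\mu_k=e^{-u_k}$ is isotropic, and let
$$X\sim\mu_k,\qquad Y=\nabla u_k(X),\qquad Z=T_{\mu_k}^{\nu_k}(X).$$

1. *Trial.* For $s\in[0,\bar\tau]$, let $Q_s$ be a balanced translate of $(1-s)Z+sX$, and set
$$Y_s=(1-s)Y+s\nabla\mathcal G(Q_s),\qquad \mu^s=\mathcal M(Y_s),\qquad w_s=W_2(\mu^s,\mu_k),$$
with $w_s=\infty$ if $\operatorname{Cov}(Y_s)$ is singular. If $w_{\bar\tau}\le1$, take $\tau=\bar\tau$. Otherwise take any $\tau<\bar\tau$ with $\frac12\le w_\tau\le1$. Set
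$$X'=T_{\mu_k}^{\mu^\tau}(X),\qquad Z'=Q_\tau+\tau(X'-X).$$

2. *Acceptance.* If $\mathrm d_{\mathcal G}(Z',Q_\tau)\le\frac14\mathrm d_{\mathcal H}(X',X)$, set $\nu_{k+1}=\operatorname{law}(Z')$ and $\mu_{k+1}=\mu^\tau$.

3. *Correction.* Otherwise, set $\nu_{k+1}=\nu_k$ and
$$\mu_{k+1}=\mathcal M(Y+\eta MX),\qquad M=\frac{\operatorname{Cov}(\xi)}{\operatorname{tr}\operatorname{Cov}(\xi)},\qquad \xi=\nabla\mathcal G(Z')-\nabla\mathcal G(Q_\tau).$$

The scheme uses the number $\kappa$ but not the matrix $\Sigma_\pi$.

**Convergence guarantees.** Every iteration makes either multiplicative or additive progress.

**Proposition 5.** Under Assumption 1, the iteration is well defined, and:

- (a) if the trial is accepted, then $\Phi_{k+1}\le(1-\tau)\Phi_k-w_\tau^2/(4C_0)$;
- (b) if a correction is made, then $\Phi_{k+1}\le\Phi_k-1/(4C_0)$.

Counting the two kinds of progress gives our main result.

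**Theorem 6.** Suppose that Assumption 1 holds, that $\mu_0\in\mathcal L$, and that $\nu_0\in\mathcal P_2$ has finite entropy. Then all but at most $16C_0\Phi_0$ iterations are accepted with $\tau=\bar\tau$, and for all $k\ge0$,
$$\mathcal F(\nu_k)-\mathcal F(\pi)+D(\pi,\mu_k)\le\Phi_0\left(1-\frac1{\sqrt{128\,C_0\kappa}}\right)^{k-\lfloor16C_0\Phi_0\rfloor}.$$
In particular, error $\varepsilon\le\Phi_0/2$ is reached in $O\big(\Phi_0+\sqrt\kappa\log(\Phi_0/\varepsilon)\big)$ iterations.

The proofs are in Appendices B.5 and B.6. The dimension enters only through $\Phi_0$, and the term linear in $\Phi_0$ is not multiplied by $\sqrt\kappa$.

**Implementation.** A trial requires first-order information on $\mathcal G$, two optimal transport maps, a moment measure problem, and a convex minimization over $\mathbb R^d$ to find the balanced translate. The moment measure problem does not involve $\mathcal G$. It minimizes $\mathcal H+\mathcal T(\cdot,m)$ [27], and it takes the place of the proximal step on the entropy in [24, 26, 29]. The translation is an additional cost compared with those schemes. It is unnecessary when $\mathcal G$ and the initial measures are invariant under $x\mapsto-x$. A shortened step can be found by bisection, and this happens in at most $16C_0\Phi_0$ iterations.

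## 5 Applications

Throughout this section, $V$ is convex and $L$-smooth, $e^{-V}$ is integrable, and $x^*$ minimizes $V$. We write $\mathrm d_V$ for the Bregman divergence of $V$ on $\mathbb R^d$.

**KL divergence.** For $\mathcal G(\mu)=\int V\mathrm d\mu$ we have $\mathrm d_{\mathcal G}(Z,X)=\mathbb E\,\mathrm d_V(Z,X)$. Moreover $\mathcal G(X+a)\ge V(\mathbb EX+a)\to\infty$ as $|a|\to\infty$. So Assumption 1 holds with $\pi\propto e^{-V}$ and $\kappa$ as in (1).

We have $\kappa\ge1$ because $\mathbb E_\pi\nabla^2V=\operatorname{Cov}_\pi(\nabla V)\succeq\Sigma_\pi^{-1}$. If $\alpha B\preceq\nabla^2V\preceq\beta B$ for some $B\succ0$ and $\alpha>0$, then the Brascamp–Lieb inequality gives $\Sigma_\pi\preceq(\alpha B)^{-1}$, and hence $\kappa\le\beta/\alpha$.

**Corollary 7.** Suppose that $\Sigma_\pi\preceq R^2I$. Set $K=LR^2$ and $N=d\log(eK)$, and let $\varepsilon\in(0,\frac12]$.

- (a) From $\nu_0=\mathcal N(x^*,I/L)$ and $\mu_0=\mathcal N(0,R^2I)$, the accelerated scheme gives $\mathrm{KL}(\nu_k\|\pi)\le\varepsilon$ after $O(N+\sqrt\kappa\log(N/\varepsilon))$ iterations.
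- (b) From a balanced translate of $\mathcal N(x^*,I/L)$, the scheme (6) gives $\mathrm{KL}(\mu_k\|\pi)\le\varepsilon$ after $O(\kappa N^2\log(2dK)+\kappa\log(1/\varepsilon))$ iterations.

The proof is in Appendix B.7. If $\kappa$ is unknown, one can run the accelerated scheme with each power of two in $[1,2K]$ and keep the output with the least value of $\mathcal F$.

As an example, take $V(x)=\sum_i\sqrt{1+(Ax)_i^2}$ with $A$ invertible. This potential is not strongly convex in any coordinates, so the guarantees of [24, 29] are of order $k^{-2}$. Here $\kappa$ is a numerical constant, independent of $A$ and $d$, and (2) is $O(N+\log(1/\varepsilon))$.

**Interaction energies.** Let $\mathcal G(\mu)=\int V\mathrm d\mu+\frac12\iint W(x-y)\,\mathrm d\mu(x)\mathrm d\mu(y)$, with $W$ even and convex with Lipschitz gradient. Let $\pi\propto e^{-V-W\star\pi}$ be a stationary state. If $(\hat X,\hat Z)$ is an independent copy of $(X,Z)$, then
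$$\mathrm d_{\mathcal G}(Z,X)=\mathbb E\,\mathrm d_V(Z,X)+\tfrac12\mathbb E\,\mathrm d_W(Z-\hat Z,X-\hat X).$$
Hence Assumption 1 holds as soon as $\nabla^2V$ and $\nabla^2W$ are both at most $\frac\kappa2\Sigma_\pi^{-1}$.

**Gaussian variational inference.** Assume that $V$ is $C^2$. Let $\gamma_\mu$ be the Gaussian with the mean and covariance of $\mu$, and take $\mathcal G(\mu)=\int V\mathrm d\gamma_\mu$. Its gradient is
$$\nabla\mathcal G(X)=\mathbb E_{\gamma_\mu}\nabla V+(\mathbb E_{\gamma_\mu}\nabla^2V)(X-\mathbb EX).$$
Let $(\tilde X,\tilde Z)$ be the Gaussian pair with the same first two moments as $(X,Z)$. Gaussian integration by parts gives $\mathrm d_{\mathcal G}(Z,X)=\mathbb E\,\mathrm d_V(\tilde Z,\tilde X)$.

Now let $\pi$ denote the best Gaussian approximation of the target in KL divergence. It satisfies $\mathbb E_\pi\nabla V=0$ and $\mathbb E_\pi\nabla^2V=\Sigma_\pi^{-1}$ [18]. So Assumption 1 holds with $\kappa$ given by (1), and Corollary 7 bounds the excess KL divergence.

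From a Gaussian start, all iterates are Gaussian. The mirror steps and transport maps are matrix operations, since $\mathcal M(BX)=\mathcal N(0,(BB^\top)^{-1})$ for $X\sim\mathcal N(0,I)$. For the target $\mathcal N(0,\Sigma)$ we have $\kappa=1$, and (6) becomes
$$\Sigma_{k+1}^{-1}=B_k\Sigma_kB_k,\qquad B_k=(1-\tau_k)\Sigma_k^{-1}+\tau_k\Sigma^{-1}.$$
This is the recursion tested in [6].

**Mean-field variational inference.** Let $\mathcal G(\mu)$ be the integral of $V$ against the product of the marginals of $\mu$. Again $\mathrm d_{\mathcal G}(Z,X)=\mathbb E\,\mathrm d_V(\tilde Z,\tilde X)$, where now the pairs $(\tilde X_i,\tilde Z_i)$ are independent and have the laws of $(X_i,Z_i)$. For strongly convex $V$, the best product approximation $\pi$ exists, and its fixed-point equation [17] is item 1 of Assumption 1. As $\Sigma_\pi$ is diagonal, item 2 holds with $\kappa$ given by (1). So Corollary 7 applies again.

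From a product start, all iterates are product measures, and each mirror step splits into $d$ one-dimensional problems. These are explicit: if $m_\mu$ has quantile function $y$, then the quantile function $q$ of $\mu$ satisfies $1/q'(t)=\int_t^1y(r)\,\mathrm dr$.

## 6 Conclusion

Used as a Bregman potential on the Wasserstein space, the entropy supplies both a preconditioner and strong convexity. For every smooth log-concave target, this gives an accelerated linear rate governed by the isotropic smoothness $\kappa$, after an additive cost nearly linear in the dimension. We do not know whether that cost is necessary. Because of it, the Euclidean bounds of [24, 29] remain better from a cold start when $L/\ell$ is small compared with $d^2$. Our bounds also count exact steps, and we leave open their approximation by particles outside the Gaussian and product families.

# Appendix

Appendix A discusses related works, and Appendix B contains the proofs. They use two lemmas from Appendix C. Lemma 8 relies only on (F1) and (F2), and Lemma 9 relies on Theorem 2.

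## A Related works

**Acceleration on the Wasserstein space.** The schemes of [24, 29] lift the objective to a Hilbert space of transport maps and apply an accelerated proximal method there. Their linear rates come from the strong convexity of $\mathcal G$, and they allow other nonsmooth terms than the entropy. Our rate comes from the entropy itself. The use of (F5) to analyze a splitting scheme goes back to [26].

**Continuous-time dynamics.** The Newton–Langevin diffusion has an affine-invariant rate and uses the Hessian of $V$ [9]. The covariance-preconditioned dynamics of [13] is shown in [32] to reach, after a warm-up, the rate of the Langevin diffusion preconditioned by $\Sigma_\pi$. For convex $V$, the underdamped Langevin diffusion gains a square root in the Poincaré constant [8]. Theorem 6 combines adaptation to $\Sigma_\pi$ with a square-root gain, in discrete time and without bias.

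**Variational inference.** Proximal and accelerated methods for Gaussian and mean-field approximations are studied in [12, 14, 24, 25]. Affine-invariant guarantees for Gaussian natural gradient methods are given in [33].

**Moment measures and the entropy deficit.** Lower bounds on the deficit of the entropy in terms of the Cheeger constant are due to [10]. Hölder stability of the moment measure problem is proved in [7, 21]. If (F1) is replaced by the earlier logarithmic bound of [15], all our proofs remain valid with $C_0$ bounded by a constant times a power of $\log(2d)$.

**Learning from failed steps.** Kunstner et al. [16] use failed backtracking tests to search for a diagonal preconditioner on $\mathbb R^d$. Our correction also draws information from a failed test. It acts on the mirror iterate and decreases the same Lyapunov function as the accepted steps.

## B Proofs

### B.1 Proof of Proposition 1

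Let $Y=\nabla u(X)$. Since $\langle Y',X'\rangle\le\mathcal T(\mu',m_{\mu'})=d$, the choice of $U$ and (5) give
$$\langle Y',X'-U\rangle\le\mathcal H(\sigma)-\mathcal H(\mu')-D(\sigma,\mu').$$
By the definition of $\mathrm d_{\mathcal H}$, and since $\mathrm d_{\mathcal H}(U,X)\le D(\sigma,\mu)$,
$$\langle Y,U-X'\rangle\le D(\sigma,\mu)-\mathrm d_{\mathcal H}(X',X)-\mathcal H(\sigma)+\mathcal H(\mu').$$
Add $1-\tau$ times the second inequality to the first, and use $\tau g=Y'-(1-\tau)Y$. ∎

### B.2 Proof of Theorem 2

Assume that $\mu=e^{-u}$ is isotropic and $\sigma$ is centered, and write $\delta=\delta(\sigma,\mu)$. Let $\Omega$ be the interior of $\{u<\infty\}$. By Brenier's theorem, $T_\mu^\sigma=\nabla\varphi$ with $\varphi$ convex, lower semicontinuous and finite on $\Omega$. On $\Omega$, decompose the distributional Hessian of $\varphi$ as $J\,\mathrm dx+\Lambda$, with $\Lambda$ singular. Both parts are positive semidefinite. Set $v(x)=\nabla\varphi(x)-x$, and let $h$ be the Huber function of Appendix C.

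*Step 1: $\delta$ controls the derivative of $v$.* The Moreau envelopes $\varphi_t$ of $\varphi$ have Lipschitz gradients, so
$$\int\operatorname{tr}\nabla^2\varphi_t\,\mathrm d\mu=\int\nabla u\cdot\nabla\varphi_t\,\mathrm d\mu .$$
Almost everywhere on $\Omega$, we have $|\nabla\varphi_t|\le|\nabla\varphi|$ and $\nabla\varphi_t\to\nabla\varphi$ as $t\to0$. The right side therefore converges, by dominated convergence. On the left, the nonnegative measures $\operatorname{tr}\nabla^2\varphi_t\,\mathrm dx$ converge vaguely on $\Omega$ to $\operatorname{tr}J\,\mathrm dx+\operatorname{tr}\Lambda$, and $e^{-u}$ is continuous on $\Omega$. Hence
$$\int\operatorname{tr}J\,\mathrm d\mu+\int_\Omega e^{-u}\,\mathrm d\operatorname{tr}\Lambda\le\int\nabla u\cdot\nabla\varphi\,\mathrm d\mu .$$
The change of variables formula of [22] gives $\mathcal H(\sigma)=\mathcal H(\mu)-\int\log\det J\,\mathrm d\mu$. With (4), we obtain
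$$\delta\ge\int(\operatorname{tr}J-d-\log\det J)\,\mathrm d\mu+\int_\Omega e^{-u}\,\mathrm d\operatorname{tr}\Lambda\ge0.$$
This proves the first claim.

We have $t-1-\log t\ge\frac12h(t-1)$ for $t>0$, and $t\mapsto h(\sqrt t)$ is subadditive. Apply these two facts to the eigenvalues of $J$. The measure $\beta=h(|J-I|_{\rm HS})\,\mathrm dx+\operatorname{tr}\Lambda$ then satisfies
$$\int_\Omega e^{-u}\,\mathrm d\beta\le2\delta.\tag{12}$$

*Step 2: $v$ is close to a constant.* Let $E\subset\Omega$ be compact, convex, and so large that $\mu(\cdot\mid E)$ has covariance at most $2I$. Let $\theta_r$ be a standard mollifier of small radius $r$. Since $h$ is convex and $1$-Lipschitz and $\Lambda\succeq0$, we have $h(|\nabla(v*\theta_r)|_{\rm HS})\le\beta*\theta_r$ on $E$. By the continuity of $e^{-u}$ on $\Omega$ and (12),
$$\limsup_{r\to0}\int_E\beta*\theta_r\,\mathrm d\mu\le2\delta.$$
Apply Lemma 8 to $\mu(\cdot\mid E)$ and $v*\theta_r$. Let $r\to0$, and then let $E$ increase to $\Omega$. Fatou's lemma gives
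$$\iint h(|v(x)-v(x')|)\,\mathrm d\mu(x)\,\mathrm d\mu(x')\le C_1\delta$$
for a universal $C_1\ge1$. So there is $a\in\mathbb R^d$ such that, for $X\sim\mu$,
$$\mathbb E\,h(|v(X)-a|)\le C_1\delta.\tag{13}$$

*Step 3: the Poincaré constant of $\sigma$.* Assume now that $\sigma$ is log-concave. Let $Z=X+v(X)-a$, whose law $\tilde\sigma$ is a translate of $\sigma$. For every unit vector $e$, inequality (13) and $|t|\le h(t)+\frac12$ give $\mathbb E|e\cdot Z|\le\frac32+C_1\delta$. By (F4) and (F1),
$$C_P(\tilde\sigma)\le C(1+\delta)^2,\qquad C_P(\mu)\le C.$$

*Step 4: truncation.* Let $r_0=1+4C_1\delta$, let $G$ be the event $\{|Z-X|\le r_0\}$, and let $p=1-\mathbb P(G)$. Since $h(r_0)\ge r_0/2$, inequality (13) gives
$$p\le\frac{2C_1\delta}{r_0}\le\min\Big\{\frac12,\frac{2C_1\delta}{1+\delta}\Big\}.$$
Let $\mu_G$ and $\tilde\sigma_G$ be the laws of $X$ and $Z$ given $G$. As $t^2\le2r_0h(t)$ on $[0,r_0]$,
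$$W_2^2(\mu_G,\tilde\sigma_G)\le4r_0C_1\delta\le C\delta(1+\delta).$$
The densities of $\mu_G$ and $\tilde\sigma_G$ with respect to $\mu$ and $\tilde\sigma$ are at most $1/(1-p)$. Both $\chi^2$ divergences are therefore at most $p/(1-p)\le2p$. By (F3) and Step 3,
$$W_2^2(\mu_G,\mu)+W_2^2(\tilde\sigma_G,\tilde\sigma)\le C(1+\delta)^2p\le C\delta(1+\delta).$$
Among the translates of $\sigma$, the centered one is the closest to $\mu$. So $w(\sigma,\mu)\le W_2(\tilde\sigma,\mu)$, and the triangle inequality gives (7).

Finally, (8) follows from (7) if $\delta\le1$, and it is trivial if $\delta>1$. ∎

### B.3 Proof of Theorem 3

Fix $k$, and write $\mu=\mu_k=e^{-u}$, $\tau=\tau_k$ and $\Delta=\Delta(\mu)$.

*Width of the iterate.* By (9) and (7), $w(\mu,\pi)\le\sqrt{C_0}(1+\Delta)$. In coordinates where $\pi$ is isotropic, every one-dimensional marginal of $\mu$ has standard deviation at most $1+w(\mu,\pi)$. Hence
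$$\Sigma_\mu\preceq\lambda\Sigma_\pi,\qquad\lambda=4C_0(1+\Delta)^2.$$
The condition on the step says that $\tau C_0\kappa\lambda\le\frac14$.

*One step.* Now take coordinates where $\mu$ is isotropic. Let $X\sim\mu$ and $g=\nabla\mathcal G(X)$, which is centered. For $s\in[0,\tau]$, set $Y_s=(1-s)\nabla u(X)+sg$, and define $w_s$ as in Lemma 9.

Consider any $s\in(0,\tau]$ with $w_s\le1$. Let $X'=T_\mu^{\mathcal M(Y_s)}(X)$ and $\delta_s=\mathrm d_{\mathcal H}(X',X)$, and let $\mu'$ be a balanced translate of $\mathcal M(Y_s)$. For $\sigma$ and $U$ as in Proposition 1, the convexity of $\mathcal G$ gives
$$\mathcal G(\mu')-\mathcal G(\sigma)\le\mathcal G(X')-\mathcal G(U)\le\langle g,X'-U\rangle+\mathrm d_{\mathcal G}(X',X).$$
By (10), $s\,\mathrm d_{\mathcal G}(X',X)\le\delta_s/4$. Since $1-s\ge\frac34$, Proposition 1 yields
$$s\big(\mathcal F(\mu')-\mathcal F(\sigma)\big)+D(\sigma,\mu')\le(1-s)D(\sigma,\mu)-\tfrac12\delta_s.\tag{14}$$
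Take $\sigma=\mu$. We get $\mathcal F(\mu')\le\mathcal F(\mu)$. Since $\mathcal F(\mu')\ge\mathcal F(\pi)$, we also get $\delta_s\le2s\Delta$. By (8),
$$w_s^2\le4C_0\tau\Delta<1.$$
So $w_s$ never equals $1$ on $[0,\tau]$. It is continuous by Lemma 9 and $w_0=0$, hence $w_\tau<1$. Thus $\mu_{k+1}$ exists, $\Delta(\mu_{k+1})\le\Delta(\mu_k)$, and (14) holds with $s=\tau$.

*Summation.* Take $\sigma=\pi$ in (14) and multiply by $A_{k+1}$:
$$(A_{k+1}-A_k)\Delta(\mu_{k+1})+A_{k+1}D(\pi,\mu_{k+1})\le A_kD(\pi,\mu_k).$$
Summing, and using that $\Delta(\mu_k)$ is non-increasing, gives
$$(A_k-1)\Delta(\mu_k)+A_kD(\pi,\mu_k)\le D(\pi,\mu_0).$$
Both terms on the left are nonnegative. ∎

### B.4 Proof of Proposition 4

Let $b=\kappa/2$, $X\sim\pi$ and $r=|X|/\sqrt d$. The identity $\langle X,\nabla V(X)\rangle=d$ reads $\mathbb E[r(r-1)_+]=1/b$. As $r^2\le1+2r(r-1)_+$, we get $\Sigma_\pi=\mathbb E[r^2]I\preceq2I$. Since $0\preceq\nabla^2V\preceq bI$, Assumption 1 holds.

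The density of $r$ is proportional to $r^{d-1}e^{-db(r-1)_+^2/2}$. This function has integral $1/d$ on $[0,1]$. Its integral on $[1,1+2/d]$ is at least $(2/d)e^{-2b/d}\ge1/d$. So $\mathbb P(r\ge1)\ge\frac12$.

For $t\in(0,\frac12]$, let $\mu_0$ be the law of $(1+t)X$. It is balanced by symmetry, and $\Delta(\mu_0)\to0$ as $t\to0$. With $\omega(x)=x-1-\log x$, formula (5) gives
$$0<D(\pi,\mu_0)=d\,\omega\big(1/(1+t)\big)\le dt^2/2.$$
The moment measure of $\mu_1$ is the law of
$$Y_1=\frac{1-\tau_0}{1+t}\nabla V(X)+\tau_0\nabla V((1+t)X),$$
which is rotation invariant and nondegenerate. Set $q=\mathcal T(\pi,m_{\mu_1})/d$. Then
$$q\ge\frac{\langle X,Y_1\rangle}d\ge(1-\tau_0)(1-t)+\tau_0\Big(1+\frac{bt}2\Big)\ge1+2t,$$
where we used $\tau_0b\ge6$.

Let $\sigma$ be the law of $X/q$. By (5) and Theorem 2, $0\le D(\sigma,\mu_1)=D(\pi,\mu_1)-d\,\omega(q)$. Therefore
$$D(\pi,\mu_1)\ge d\,\omega(1+2t)\ge dt^2\ge2D(\pi,\mu_0).\qquad∎$$

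### B.5 Proof of Proposition 5

We work in the coordinates of iteration $k$.

*The step $\tau$ exists.* The vectors $g_s=\nabla\mathcal G(Q_s)$ are centered, so (3) gives
$$\|\Sigma_\pi^{1/2}(g_s-g_t)\|^2\le\kappa(s-t)\langle g_s-g_t,X-Z\rangle .$$
Hence $s\mapsto Y_s$ is continuous in $L^2$, whichever balanced translates are chosen. By Lemma 9, $s\mapsto w_s$ is continuous, and $w_0=0$. So $\tau$ exists.

Write $Q=Q_\tau$, $g=g_\tau$ and $\delta=\mathrm d_{\mathcal H}(X',X)$. As $w_\tau\le1$, implication (8) gives
$$\|X'-X\|^2=w_\tau^2\le2C_0\delta.\tag{15}$$

*Proof of (a).* The vector $Z'$ is a translate of $(1-\tau)Z+\tau X'$. Both $Z$ and $X'$ are images of $X$ under optimal maps, so (F5) gives
$$\mathcal H(Z')\le(1-\tau)\mathcal H(\nu_k)+\tau\mathcal H(\mu^\tau)<\infty.$$
Let $U\sim\pi$ be optimally coupled with $Y_\tau$. Since $g$ is centered,
$$\langle g,Z'-Q\rangle=(1-\tau)\langle g,Z-Q\rangle+\tau\langle g,U-Q\rangle+\tau\langle g,X'-U\rangle.$$
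By the convexity of $\mathcal G$, it follows that
$$\mathcal G(Z')\le(1-\tau)\mathcal G(\nu_k)+\tau\mathcal G(\pi)+\tau\langle g,X'-U\rangle+\mathrm d_{\mathcal G}(Z',Q).$$
Add the bounds on $\mathcal H(Z')$ and $\mathcal G(Z')$, subtract $\mathcal F(\pi)$, and apply Proposition 1 with $\sigma=\pi$:
$$\Phi_{k+1}\le(1-\tau)\Phi_k-(1-\tau)\delta+\mathrm d_{\mathcal G}(Z',Q).$$
The acceptance test and $\tau\le\frac14$ bound the sum of the last two terms by $-\delta/2$. We conclude with (15).

*Proof of (b).* We first show that $\pi$ is narrow in the directions weighted by $M$. Let $b=\langle\xi,X'-X\rangle$. Since the test failed, (15) gives
$$\tau b=\mathrm d_{\mathcal G}(Z',Q)+\mathrm d_{\mathcal G}(Q,Z')>\frac\delta4\ge\frac{w_\tau^2}{8C_0}.$$
In particular $b>0$. As $X'-X$ is centered,
$$b^2\le w_\tau^2\operatorname{tr}\operatorname{Cov}(\xi)\le8C_0\tau b\,\operatorname{tr}\operatorname{Cov}(\xi).$$
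So $\operatorname{tr}\operatorname{Cov}(\xi)\ge b/(8C_0\tau)>0$, and $M$ is well defined. On the other hand, (3) gives
$$\operatorname{tr}(\Sigma_\pi\operatorname{Cov}(\xi))\le\|\Sigma_\pi^{1/2}\xi\|^2\le\kappa\tau b.$$
Dividing these two bounds,
$$\operatorname{tr}(M\Sigma_\pi)\le8C_0\kappa\tau^2\le\tfrac1{16},\qquad\text{whereas}\qquad\operatorname{tr}(M\Sigma_{\mu_k})=\operatorname{tr}M=1.\tag{16}$$

Let $Y''=Y+\eta MX$. It is centered, and its covariance is invertible because $\mathbb E[Y''X^\top]=I+\eta M$. So $\mu_{k+1}$ exists. We bound separately the changes of the two terms of $D(\pi,\cdot)$.

For the correlation term, let $U\sim\pi$ be optimally coupled with $Y''$. Then $\langle U,Y\rangle\le\mathcal T(\pi,m_{\mu_k})$. By the Cauchy–Schwarz inequality and (16),
$$\mathcal T(\pi,m_{\mu_{k+1}})-\mathcal T(\pi,m_{\mu_k})\le\eta\langle U-\mathbb EU,MX\rangle\le\eta\sqrt{\operatorname{tr}(M\Sigma_\pi)\operatorname{tr}M}\le\frac\eta4.\tag{17}$$

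For the entropy term, let $X''=T_{\mu_k}^{\mu_{k+1}}(X)$, $w''=\|X''-X\|$ and $\delta''=\mathrm d_{\mathcal H}(X'',X)$. We have $\langle Y'',X''\rangle\le d$, $\langle MX,X\rangle=1$ and $\|MX\|\le1$. Hence $\langle Y,X''\rangle\le d-\eta(1-w'')$, which is equivalent to
$$\mathcal H(\mu_{k+1})-\mathcal H(\mu_k)\ge\eta+\delta''-\eta w''.$$
By (7), Young's inequality and $\eta=1/(2C_0)$,
$$\eta w''\le\eta\sqrt{C_0\delta''}+\eta\sqrt{C_0}\,\delta''\le\frac{C_0\eta^2}2+\frac{\delta''}2+\frac{\delta''}2=\frac\eta4+\delta''.$$
So $\mathcal H(\mu_{k+1})-\mathcal H(\mu_k)\ge3\eta/4$. Together with (17) and (5), this gives
$$D(\pi,\mu_{k+1})\le D(\pi,\mu_k)-\frac\eta2=D(\pi,\mu_k)-\frac1{4C_0}.$$
Since $\nu_{k+1}=\nu_k$, claim (b) follows. ∎

### B.6 Proof of Theorem 6

By Proposition 5, $\Phi_k$ is non-increasing. An accepted iteration with $\tau<\bar\tau$ has $w_\tau\ge\frac12$, so it lowers $\Phi_k$ by at least $1/(16C_0)$. A correction lowers it by at least as much. As $\Phi_k\ge0$, there are at most $\lfloor16C_0\Phi_0\rfloor$ iterations of these two kinds. Every other iteration multiplies $\Phi_k$ by at most $1-\bar\tau$. ∎

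### B.7 Proof of Corollary 7

Let $\gamma=\mathcal N(x^*,I/L)$. By smoothness, $\mathcal G(\gamma)\le V(x^*)+d/2\le\mathcal G(\pi)+d/2$. The moment measure of $\mathcal N(a,r^2I)$ is $\mathcal N(0,r^{-2}I)$. The Cauchy–Schwarz inequality gives $\mathcal T(\pi,\mathcal N(0,r^{-2}I))\le dR/r$.

For (a), the entropy of $\pi$ cancels in $\Phi_0$, and
$$\Phi_0=\mathcal G(\gamma)-\mathcal G(\pi)+\mathcal H(\gamma)-\mathcal H(\mu_0)+\mathcal T(\pi,m_{\mu_0})-d\le\frac d2+\frac d2\log K=\frac N2.$$
Theorem 6 concludes.

For (b), the same bound gives $\Delta(\mu_0)\le\Delta(\gamma)\le N/2$. Since $\pi$ minimizes $\mathcal F$, we have $\mathcal H(\pi)-\mathcal H(\gamma)\le d/2$. Hence $D(\pi,\mu_0)\le d/2+d\sqrt K-d\le d\sqrt K$, and (11) concludes. ∎

## C Additional results

### C.1 A Poincaré inequality for the Huber function

Let $h(t)=t^2/2$ for $|t|\le1$, and $h(t)=|t|-\frac12$ otherwise. This function is convex and $1$-Lipschitz, and $t\mapsto h(\sqrt t)$ is concave. For $a\ge0$ and real $s,t$, it satisfies
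$$\min(a,a^2)h(t)\le h(at)\le\max(a,a^2)h(t),\qquad\min(|s|,1)\,|t|\le h(s)+h(t).\tag{18}$$
The last inequality follows from the tangent line of $h$ at $|s|$ and from $sh'(s)\le2h(s)$. The scalar case of the next lemma is a classical consequence of Cheeger's inequality [5].

**Lemma 8.** Let $\rho$ be a compactly supported log-concave density with $\Sigma_\rho\preceq2I$. Let $f$ be a smooth $\mathbb R^d$-valued function on a neighborhood of its support. Then
$$\iint h(|f(x)-f(x')|)\,\mathrm d\rho(x)\,\mathrm d\rho(x')\le C\int h(|\nabla f|_{\rm HS})\,\mathrm d\rho.$$

*Proof.* By (F1), inequality (F2) holds for $\rho$ with a universal constant $\psi$. Suppose first that $f$ is scalar, and subtract its median. Apply (F2) to $\operatorname{sgn}(f)h(f)$, and then use (18):
$$\int h(f)\,\mathrm d\rho\le\psi\int\min(|f|,1)|\nabla f|\,\mathrm d\rho\le\frac12\int h(f)\,\mathrm d\rho+\frac12\int h(2\psi|\nabla f|)\,\mathrm d\rho.$$
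So $\int h(f)\,\mathrm d\rho\le C\int h(|\nabla f|)\,\mathrm d\rho$. The scalar case follows, since $h(s-t)\le2h(s)+2h(t)$.

For vector-valued $f$, apply the scalar case to $\zeta\cdot f$ and average over $\zeta\sim\mathcal N(0,I)$. By (18), $h(|z|)\le C\,\mathbb E\,h(\zeta\cdot z)$ for every vector $z$. By the concavity of $t\mapsto h(\sqrt t)$, $\mathbb E\,h(|A^\top\zeta|)\le h(|A|_{\rm HS})$ for every matrix $A$. These two bounds give the claim. ∎

### C.2 Continuity of the mirror step

**Lemma 9.** Let $\mu\in\mathcal L$, and let $s\mapsto Y_s$ be an $L^2$-continuous path of centered random vectors. Set $w_s=w(\mathcal M(Y_s),\mu)$ if $\operatorname{Cov}(Y_s)$ is invertible, and $w_s=\infty$ otherwise. Then $s\mapsto w_s\in[0,\infty]$ is continuous.

*Proof.* Write $\mu^s=\mathcal M(Y_s)$ and $m_s=\operatorname{law}(Y_s)$, and fix $t$.

Suppose first that $\operatorname{Cov}(Y_t)$ is singular. In coordinates where $\mu$ is isotropic, $\Sigma_{\mu^s}\preceq(1+w_s)^2I$ whenever $w_s$ is finite. By (4), $\operatorname{Cov}(Y_s)\succeq(1+w_s)^{-2}I$. Hence $w_s\to\infty$ as $s\to t$.

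Suppose now that $\operatorname{Cov}(Y_t)$ is invertible, so that $\mu^s$ exists for $s$ near $t$. Use coordinates where $\mu^t$ is isotropic, and set
$$\epsilon=\|Y_s-Y_t\|,\qquad\delta=\delta(\mu^s,\mu^t),\qquad w=W_2(\mu^s,\mu^t).$$
By gluing couplings, $|\mathcal T(\sigma,m_s)-\mathcal T(\sigma,m_t)|\le\epsilon\,(\int|x|^2\mathrm d\sigma)^{1/2}$ for every $\sigma\in\mathcal P_2$. Also $\mathcal T(\mu^s,m_s)=\mathcal T(\mu^t,m_t)=d$. Therefore
$$\delta\le D(\mu^s,\mu^t)+D(\mu^t,\mu^s)=\mathcal T(\mu^s,m_t)+\mathcal T(\mu^t,m_s)-2d\le\epsilon\,(2\sqrt d+w).$$
By (7), $w\le\sqrt{C_0}(1+\delta)$, so $(1-\epsilon\sqrt{C_0})\,\delta\le\epsilon\,(2\sqrt d+\sqrt{C_0})$. Thus $\delta\to0$ as $s\to t$. By (7) again, $\mu^s\to\mu^t$ in $W_2$, and so $w_s\to w_t$. ∎
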